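# One-loop Equivalence of the Jordan and Einstein Frames in Modified Gravity on Arbitrary Compact Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modified gravity with Lagrangian $f(R,K,\phi)$ can be quantized as a fourth-order metric theory, as a scalar-tensor theory in the Jordan frame, or in the Einstein frame. The three zeta-regularized one-loop effective actions are compared on an arbitrary closed Euclidean solution in dimension $D\ge3$, keeping the finite part, the zero modes and the phase. Under three pointwise non-degeneracy conditions, it is proved that they differ only by the integral of a local density, and that they coincide exactly in odd dimensions. In four dimensions, the term separating the two scalar-tensor frames is computed for Lagrangians with a standard kinetic term, with graviton and ghost loops included. Applications to de Sitter space and to $R^2$ gravity are given.

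## 1. Introduction

Modified gravity offers simple descriptions of inflation and of the present cosmic acceleration [2, 3]. Its Lagrangians usually lead to fourth-order equations, which are studied by introducing an auxiliary scalar and passing to the Einstein frame. It is therefore important to know how much of this equivalence survives quantization.

Bamba, Cognola, Odintsov and Zerbini [1] computed the one-loop effective action of $f(R,K,\phi)$ gravity on de Sitter space, where $K$ is the kinetic term of a scalar field $\phi$. For $f(R)$ gravity on that background, they found that the two frames agree on shell after a change of the renormalization scale.

This result has been extended in two directions. Ruf and Steinwachs [5, 6] showed that the one-loop *divergences* of $f(R)$ gravity agree on shell with those of the Einstein frame on any four-dimensional background (see also [4]). Ohta [7] matched the determinants in any dimension, but only on *Einstein spaces*, and raised the question of more general backgrounds. On the other hand, Falls and Herrero-Valea [8] showed that the functional measure produces a finite difference between scalar-tensor frames (see also [9]). It has also been argued recently that quantizing the auxiliary scalar as an independent field defines a theory different from the metric one [10, 11].

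To our knowledge, the finite parts of the fourth-order and second-order theories have not been compared on non-Einstein solutions, such as instantons of Coleman–De Luccia type [12]. The obstacle is that the fourth-order Hessian is not elliptic in the usual sense even after gauge fixing, and no decomposition into harmonics is available.

In this paper, we construct its zeta determinant and carry out the comparison for the general $f(R,K,\phi)$ model. The non-local part of the effective action turns out to be the same in all three formulations. We use Schwarz's variation of the measure [13], the parity argument of Kontsevich and Vishik [14], and the rank-one structure of the fourth-order terms that was exploited for the divergences in [5]. We set $16\pi G_N=1$ and write $\Delta=\nabla^i\nabla_i$.

The paper is organized as follows. Section 2 introduces the three formulations, and Sec. 3 defines their effective actions. The equivalence is proved in Sec. 4, and Sec. 5 contains applications. Conclusions follow in Sec. 6. The heat-kernel coefficients and two lemmas on determinants are derived in the Appendices.

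## 2. Generalized modified gravity in three formulations

Let $M$ be a closed connected manifold of dimension $D\ge3$. The Euclidean action of the metric formulation is

$$I_f[g,\phi]=-\int\sqrt g\,f(R,K,\phi),\qquad K=\tfrac12g^{ij}\partial_i\phi\,\partial_j\phi . \tag{2.1}$$

We consider any smooth solution on which, at every point,

$$f_R>0,\qquad f_{RR}\neq0,\qquad f_K\Big[f_K+2K\Big(f_{KK}-\frac{f_{RK}^2}{f_{RR}}\Big)\Big]>0 . \tag{2.2}$$

For constant $\phi$, the last condition is just $f_K\ne0$. For $f(R)$ gravity, the field $\phi$ and this condition are omitted.

Near the solution, put $\Phi=f_R$ and $U(\Phi,K,\phi)=\Phi R-f$. The Jordan-frame action is

$$I_J[g,\phi,\Phi]=\int\sqrt g\,(U-\Phi R), \tag{2.3}$$

and eliminating $\Phi$ by its algebraic equation returns $I_f$. With $\Phi=e^\sigma$ and $\tilde g=e^{2\sigma/(D-2)}g$, we obtain the Einstein-frame action

$$I_E=\int\sqrt{\tilde g}\,\Big[-\tilde R+\frac{D-1}{D-2}|\tilde\nabla\sigma|^2+e^{-\frac{D\sigma}{D-2}}\,U\big(e^\sigma,e^{\frac{2\sigma}{D-2}}\tilde K,\phi\big)\Big]. \tag{2.4}$$

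In the Hessian $I_E''$, the terms with two derivatives do not mix the three fields. They consist of the linearized Einstein operator, a Laplacian on $\delta\sigma$, and an operator on $\delta\phi$ with symbol proportional to

$$U_K|p|^2+U_{KK}(p\cdot\partial\phi)^2,\qquad U_K=-f_K,\qquad U_{KK}=f_{RK}^2/f_{RR}-f_{KK}.$$

Since $0\le(p\cdot\partial\phi)^2\le2K|p|^2$, this symbol is non-zero for $p\neq0$ by (2.2). Hence the leading symbol of $I_E''$ annihilates only the gauge modes $p_{(i}\xi_{j)}$.

On shell, $I_J''$ and $I_E''$ are the same bilinear form, written in variables related by a pointwise linear map. The same statement about the symbol therefore holds for $I''_J$.

## 3. One-loop quantization around a compact solution

In each formulation, let $u$ be the fluctuation and $Q\xi$ the Lie derivative of the background along $\xi$. On shell, $I''Q=0$.

A *measure* is a pair of positive inner products, $G$ on fluctuations and $\gamma$ on vector fields. They contain no derivatives of $u$ or $\xi$, and their coefficients are built covariantly and locally from the background. They also contain the renormalization scale. A star denotes the corresponding adjoint.

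There are two spaces of zero modes: the symmetries $\mathcal K=\ker Q$ and the moduli $\mathcal M=\ker I''/\operatorname{im}Q$. The map $u\mapsto(u,\delta f_R)$ identifies them in the three formulations, and they are finite-dimensional by ellipticity.

Once and for all, fix a basis $k_a$ of $\mathcal K$. Fix also smooth gauge-invariant linear functionals $\rho=(\rho_1,\rho_2,\dots)$ of $(\delta g,\delta\phi)$ that restrict to coordinates on $\mathcal M$. Define $H$ by

$$\langle u,Hu\rangle_G=I''(u,u)+|\rho u|^2 ,$$

so that $\ker H=\operatorname{im}Q$. The gauge-fixed and ghost operators are

$$A=H+QQ^*,\qquad N=Q^*Q .$$

The one-loop effective action is

$$\Gamma=\tfrac12\ln\det A-\ln\det{}'N+\tfrac12\ln\det\langle k_a,k_b\rangle_\gamma ,\qquad \ln\det A=-\partial_s\operatorname{Tr}A^{-s}\big|_{s=0}. \tag{3.1}$$

A prime omits $\mathcal K$. The weight $e^{-\Gamma}$ refers to unit volume in the coordinates $\rho$. We have left out the classical action and the coordinate volume of the symmetry group, which are common to the three formulations.

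Powers are defined with the cut on the negative imaginary axis. Thus each negative eigenvalue contributes $i\pi/2$ to $\Gamma$, and $\operatorname{Im}\Gamma$ is the regularized phase, of the kind studied in [18]. The spectrum of $A$ is the union of the non-zero spectra of $H$ and $N$, so (3.1) can also be written without reference to a gauge condition.

We need invertibility for slightly more general gauges. Let $\chi$ have range orthogonal to $\mathcal K$, and let $\chi Q$ be self-adjoint with kernel $\mathcal K$. Then

$$H+\chi^*\chi\ \text{ is injective.} \tag{3.2}$$

Indeed, applying $Q^*$ to $(H+\chi^*\chi)u=0$ gives $(\chi Q)\chi u=0$, so $\chi u=0$. Then $Hu=0$, so $u=Q\xi$ with $\chi Q\xi=0$, and hence $u=0$.

The same argument applied to symbols shows that $A_J$ and $A_E$ are elliptic of second order. Their determinants therefore exist [17]. In contrast, the fourth-order symbol of $A_f$ has rank one.

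## 4. Quantum equivalence of the effective actions

A quantity is *local* if it equals $\int_M\mathcal L$, where $\mathcal L(x)$ depends on finitely many derivatives at $x$ of the background, the measures and $f$. The rule giving $\mathcal L$ must be independent of $M$ and of the solution. We write $a\simeq b$ if $a-b$ is local and, in addition, vanishes when $D$ is odd.

**Theorem.** *Let a solution on a closed manifold satisfy (2.2), and choose the three measures independently. Then $\operatorname{Tr}A_f^{-s}$ has a meromorphic continuation that is regular at $s=0$, and*

$$\Gamma_f\simeq\Gamma_J\simeq\Gamma_E . \tag{4.1}$$

*In particular, in odd dimensions the three complex numbers are equal.*

The proof uses a regularized trace $\tau$, constructed in Appendix B and defined up to $\simeq$. It is the sum of the traces of the diagonal blocks, and it satisfies

$$\tau(XY)\simeq\tau(YX),\qquad \tau(\text{differential operator})\simeq0,\qquad \partial_t\ln\det A_t\simeq\tau(\dot A_tA_t^{-1}). \tag{4.2}$$

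### 4.1 Change of the measure

Consider the second-order theory with a family of measures $(G_t,\gamma_t)$. Put $\alpha=G^{-1}\dot G$ and $\beta=\gamma^{-1}\dot\gamma$, which are multiplication operators. Then

$$\dot H=-\alpha H,\qquad \dot Q^*=Q^*\alpha-\beta Q^* .$$

Using $AQ=QN$, $Q^*A=NQ^*$ and $HA=AH$, we find for large $\operatorname{Re}s$

$$\partial_t\big(\operatorname{Tr}A^{-s}-2\operatorname{Tr}'N^{-s}\big)=s\big(\operatorname{Tr}\alpha A^{-s}-\operatorname{Tr}'\beta N^{-s}\big).$$

Let $\Pi$ be the orthogonal projector on $\mathcal K$. The last term of (3.1) has derivative $\frac12\operatorname{Tr}\beta\Pi$, which restores the modes omitted from $\operatorname{Tr}'$. Therefore

$$\dot\Gamma\simeq-\tfrac12\tau(\alpha)+\tfrac12\tau(\beta)\simeq0 .$$

The Jordan and Einstein frames have the same $I''$, $Q$ and $\rho$, and differ only in the measure. Linear interpolation between the two measures proves $\Gamma_J\simeq\Gamma_E$.

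### 4.2 Change of the gauge

Let $(G,\gamma)$ be the measure of the metric formulation, and let $Q$ now denote its gauge generator. Write the Jordan-frame fluctuation as $(v,\psi)$, with $v=(\delta g,\delta\phi)$ and $\psi=\delta\Phi$. By Sec. 4.1, we may give it the norm

$$\|v\|_G^2+\int\sqrt g\,\psi^2/|f_{RR}|$$

and keep $\gamma$. The generator is $Q_J=(Q,\ell)$, where $\ell\xi=\xi^i\partial_i\Phi$. The operator $\ell$ vanishes on $\mathcal K$, since $\Phi$ is built from $g$ and $\phi$.

For $0\le t\le1$, define

$$\chi_t(v,\psi)=Q^*v+t\,\ell^*\psi,\qquad F_t=H_J+\chi_t^*\chi_t,\qquad N_t=\chi_tQ_J=Q^*Q+t\,\ell^*\ell .$$

All $F_t$ have the leading symbol of $F_1=A_J$, and they are invertible by (3.2). The usual Ward identity [19], $F_tQ_J=\chi_t^*N_t$, gives $F_t^{-1}\chi_t^*=Q_JN_t^{-1}$, with the inverse of $N_t$ taken on $\mathcal K^\perp$. Together with its adjoint, it yields

$$\tfrac12\tau(\dot F_tF_t^{-1})\simeq\tfrac12\tau(\dot\chi_tF_t^{-1}\chi_t^*)+\tfrac12\tau(\chi_tF_t^{-1}\dot\chi_t^*)\simeq\tau(\ell^*\ell N_t^{-1})\simeq\partial_t\ln\det{}'N_t .$$

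At $t=0$, the ghost operator is that of the metric formulation. It remains to prove

$$\ln\det F_0\simeq\ln\det A_f . \tag{4.3}$$

### 4.3 Elimination of the auxiliary field

Since $U_{\Phi\Phi}=1/f_{RR}$, our normalization of $\psi$ gives

$$F_0=\begin{pmatrix}C&B^*\\B&\epsilon\end{pmatrix},\qquad A_f=C-\epsilon B^*B,\qquad \epsilon=\operatorname{sgn}f_{RR}, \tag{4.4}$$

with $B$ and $C$ of second order. The formula for $A_f$ expresses the elimination of $\Phi$. It applies to the gauge-fixed operator because neither $\chi_0$ nor $\rho$ involves $\psi$.

Ellipticity of $F_0$ means that the leading symbol of $B$ is onto, and that the leading symbol of $C$, compressed to the kernel of that of $B$, is invertible. Lemma 2 of Appendix B then shows that $\ln\det A_f$ exists. It also justifies (4.2) for the family below.

The cokernel of $B$ is finite-dimensional, while its kernel contains infinitely many independent smooth sections. Hence there is a finite-rank smoothing operator $S$ such that $B_1=B+S$ is onto. Let

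$$P=B_1^*(B_1B_1^*)^{-1}B_1 ,$$

an orthogonal projector of order zero. For $0\le t\le1$, set

$$B_t=B+tS,\qquad C_t=(1-t)C+t(1-P)C(1-P)+it(1-tP),$$

and let $\mathcal F_t$ and $\mathcal A_t$ be the operators (4.4) built from $B_t$ and $C_t$.

Neither the symbol of $B$ nor the compressed leading symbol of $C$ changes, so $\mathcal F_t$ remains elliptic. Moreover, $\operatorname{Im}\mathcal A_t=t(1-tP)$ is positive definite for $0<t<1$. At the endpoint,

$$\mathcal A_1=(1-P)(C+i)(1-P)-\epsilon B_1^*B_1$$

is block diagonal with injective blocks. Thus every $\mathcal A_t$ is invertible by Lemma 2, and

$$\mathcal F_t^{-1}=\begin{pmatrix}\mathcal A_t^{-1}&-\epsilon\mathcal A_t^{-1}B_t^*\\-\epsilon B_t\mathcal A_t^{-1}&\epsilon+B_t\mathcal A_t^{-1}B_t^*\end{pmatrix}.$$

Both families have non-negative imaginary part, so no eigenvalue meets the cut. This keeps track of the phase. From the displayed inverse,

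$$\tau(\dot{\mathcal F}_t\mathcal F_t^{-1})\simeq\tau\big(\dot C_t\mathcal A_t^{-1}-\epsilon S^*B_t\mathcal A_t^{-1}\big)-\epsilon\,\tau\big(S\mathcal A_t^{-1}B_t^*\big)\simeq\tau(\dot{\mathcal A}_t\mathcal A_t^{-1}).$$

It therefore suffices to compare the determinants at $t=1$.

There, the block on $\ker B_1$ is common to both operators. The remaining blocks are

$$\begin{pmatrix}0&B_1^*\\B_1&\epsilon\end{pmatrix}\qquad\text{and}\qquad-\epsilon B_1^*B_1 ,$$

with $B_1$ restricted to $\operatorname{im}P$, where it is invertible.

Scale the entry $\epsilon$ of the matrix to zero. The matrix stays self-adjoint and invertible, and the lower diagonal entry of its inverse vanishes throughout. By (4.2), the change of $\ln\det\mathcal F_1$ is $\simeq0$.

The eigenvalues of the matrix are now plus and minus the square roots of those of $B_1B_1^*$. With $Z(s)=\operatorname{Tr}(B_1B_1^*)^{-s}$, the two zeta functions to be compared are

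$$(1+e^{-i\pi s})\,Z(s/2)\qquad\text{and}\qquad(-\epsilon)^{-s}Z(s).$$

Their derivatives at $s=0$ differ by a multiple of $Z(0)\simeq\tau(1)\simeq0$. This proves (4.3) and the Theorem. ∎

Local terms are multiplied by $n$ when the background and the measures are lifted to a connected $n$-fold covering $\hat M\to M$. This gives a statement with no remainder.

**Corollary.** *In every dimension $D\geq3$, the quantity $\Gamma(\hat M)-n\,\Gamma(M)$ is the same in the three formulations and is independent of the measure.*

## 5. Cosmological applications

### 5.1 The frame term in four dimensions

Let $D=4$ and $f=F(R,\phi)-\omega(\phi)K$ with $\omega>0$. In this subsection and in Appendix A, all geometric quantities refer to the Einstein frame, and we drop the tildes. The action (2.4) becomes

$$I_E=\int\sqrt g\,\big[-R+\tfrac12\kappa_{ab}\,\partial_iq^a\partial^iq^b+V(q)\big],\qquad \kappa=3\,d\sigma^2+e^{-\sigma}\omega\,d\phi^2 .$$

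There are $\nu=2$ scalars $q^a$, or $\nu=1$ for $f(R)$ gravity.

Let $h$ and $\bar h_{ij}$ be the trace and traceless part of the metric fluctuation, and let $\varphi^a=\delta q^a$. We take $\gamma=g$ and

$$G_z=\int\sqrt g\,\big(\tfrac12\bar h_{ij}\bar h^{ij}+z\,h^2+\varphi_a\varphi^a\big).$$

The value $z=-\frac18$ gives the de Donder gauge used in heat-kernel calculations [20]. There, apart from the finite-rank term due to $\rho$, both $A$ and $N$ have the form $-\Delta+R/6+\mathsf P$. Assume that this $N$ has no zero modes besides $\mathcal K$, and denote the real part of (3.1) by $\Gamma_E^{\rm dD}$.

Although $G_{-1/8}$ is indefinite, we have $\Gamma_E^{\rm dD}\simeq\operatorname{Re}\Gamma_E$. To see this, move $z$ from $\frac18$ to $-\frac18$ through the upper half-plane, in the spirit of [25], with adjoints taken as bilinear transposes.

- The eigenvalues of the leading symbols are $|p|^2$ times $1$, $\frac32+4z$ and $-\frac12-\frac3{16z}$. They avoid the cut.
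- For $\operatorname{Im}z>0$, the equation $N\xi=0$ implies $G_z(\overline{Q\xi},Q\xi)=0$. Its imaginary and real parts force $Q\xi=0$. Hence $A$ is invertible by the argument for (3.2).

The computation of Sec. 4.1 thus applies. Eigenvalues crossing the cut affect only $\operatorname{Im}\Gamma$.

In the Jordan frame, the standard prescription [8] normalizes the operators so that their leading part is the Jordan Laplacian. In the same gauge, this replaces $A$ and $N+\Pi$ by $e^\sigma A$ and $e^\sigma(N+\Pi)$. Call the result $\Gamma_J^{\rm dD}$.

Let $\operatorname{Str}$ be the trace over fields minus twice the trace over ghosts, and let $\Omega_{ij}$ be the bundle curvature. The total heat coefficient is [22]

$$b_4=\frac{2+\nu}{180}\big(R_{ijkl}^2-R_{ij}^2+\Delta R\big)+\tfrac12\operatorname{Str}\mathsf P^2+\tfrac1{12}\operatorname{Str}\Omega_{ij}\Omega^{ij}-\tfrac16\Delta\operatorname{Str}\mathsf P . \tag{5.1}$$

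The traces are given in (A.3)–(A.5).

**Proposition.** *On every such solution,*

$$\begin{aligned}\Gamma_J^{\rm dD}-\Gamma_E^{\rm dD}=\frac1{32\pi^2}\int\sqrt g\,\Big\{&\sigma b_4+\tfrac1{12}|\nabla\sigma|^2\operatorname{Str}\mathsf P\\&+\frac{2+\nu}{180}\Big[\tfrac32(\Delta\sigma)^2-R^{ij}\partial_i\sigma\partial_j\sigma-|\nabla\sigma|^2\Delta\sigma+\tfrac14|\nabla\sigma|^4\Big]\Big\}.\end{aligned} \tag{5.2}$$

*Proof.* We integrate the anomaly, as is done for a single field in [21]. Put $g_t=e^{-t\sigma}g$. By the conformal covariance of $-\Delta+R/6$, the operator $e^{t\sigma}(-\Delta+R/6+\mathsf P)$ is conjugate, by a function, to

$$-\Delta_t+R_t/6+e^{t\sigma}\mathsf P ,$$

with the same bundle connection. Finite-rank terms do not affect the heat coefficients. The left side of (5.2) is therefore

$$\frac1{32\pi^2}\int_0^1dt\int\sqrt{g_t}\,\sigma\,b_4(t).$$

Let $W$ be the Weyl tensor, $E_4$ the Gauss–Bonnet invariant, and $\mathcal E=E_4-\frac23\Delta R$. Then

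$$R_{ijkl}^2-R_{ij}^2+\Delta R=\tfrac32W^2-\tfrac12\mathcal E+\tfrac23\Delta R .$$

Multiplied by $\sqrt{g_t}$, the terms in $W^2$, $\mathsf P^2$ and $\Omega^2$ do not depend on $t$. The other three terms give

$$\int_0^1\!dt\!\int\!\sqrt{g_t}\,\sigma\mathcal E_t=\int\!\sqrt g\,\big[\sigma\mathcal E-(\Delta\sigma)^2+2R^{ij}\partial_i\sigma\partial_j\sigma-\tfrac23R|\nabla\sigma|^2\big],$$

$$\int_0^1\!dt\!\int\!\sqrt{g_t}\,\sigma\Delta_tR_t=\tfrac16\int\!\sqrt g\,\big[(R+3\Delta\sigma-\tfrac32|\nabla\sigma|^2)^2-R^2\big],$$

$$\int_0^1\!dt\!\int\!\sqrt{g_t}\,\sigma\Delta_t(e^{t\sigma}\operatorname{Str}\mathsf P)=\int\!\sqrt g\,\big(\Delta\sigma-\tfrac12|\nabla\sigma|^2\big)\operatorname{Str}\mathsf P .$$

The first identity uses the linear conformal transformation law of $\sqrt g\,\mathcal E$ [23]. The second uses $\partial_t\int\sqrt{g_t}R_t^2=6\int\sqrt{g_t}\,\sigma\Delta_tR_t$. The third is an integration by parts. Adding the terms gives (5.2). ∎

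For constant $\sigma$, Eq. (5.2) reduces to a rescaling of the renormalization scale, as in [1, 7].

### 5.2 The fourth-order theory on de Sitter space

On the sphere, $\Gamma_f-\Gamma_E$ can be found directly. Take $f(R)$ gravity on $S^D$, with $f_R=1$ on the background and no moduli. Use the norm $\int\sqrt g\,h_{ij}h^{ij}$ and the same $\gamma$ in both formulations, and the canonical norm for the scalaron.

The Hessian $I_f''$ is the Einstein one minus $f_{RR}\int\sqrt g\,(\delta R)^2$, so only the scalar sector differs. Put

$$r=\frac R{D-1},\qquad c=\frac{D-2}{2(D-1)f_{RR}},\qquad m^2=c-r ,$$

where $m$ is the scalaron mass.

Let $Y$ be a normalized harmonic with $-\Delta Y=\lambda Y$. The mode $h_{ij}=g_{ij}Y$ has $\delta R=(D-1)(\lambda-r)Y$ and Einstein Hessian $-\frac12(D-1)(D-2)(\lambda-r)$. Its squared distance from the gauge modes is $(D-1)(\lambda-r)/(\lambda-R/D)$. For $\lambda\ne r$, the corresponding eigenvalues of $H_E$ and $H_f$ are thus

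$$e(\lambda)=-\tfrac12(D-2)(\lambda-R/D)\qquad\text{and}\qquad e(\lambda)\,\frac{\lambda+m^2}{c}.$$

The modes with $\lambda=r$ are pure gauge. Since $(r+m^2)/c=1$, we may add them to both spectra, and we obtain

$$2(\Gamma_f-\Gamma_E)=\ln\det\frac{e(-\Delta)(-\Delta+m^2)}{c}-\ln\det e(-\Delta)-\ln\det(-\Delta+m^2).$$

In odd dimensions, both $\zeta(0)$ and the multiplicative anomaly vanish, in agreement with the Theorem.

For $D=4$, the multiplicative anomaly of $-\Delta+a_1$ and $-\Delta+a_2$ is $\operatorname{Vol}\,(a_1-a_2)^2/64\pi^2$ [24]. Hence

$$2\operatorname{Re}(\Gamma_f-\Gamma_E)=\frac{\operatorname{Vol}}{64\pi^2}\Big(m^2+\frac R4\Big)^2-\frac{\ln|c|}2\Big[\zeta_{-\Delta-R/4}(0)+\zeta_{-\Delta+m^2}(0)\Big].$$

At fixed $R$, this grows in magnitude like $c^2\ln c$ for large $c$. Thus exact equality for all measures fails in four dimensions, and the local term in the Theorem is needed.

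### 5.3 $R^2$ gravity

For $f(R)$ gravity on $S^4$, we have $\tilde R=2V$. Equations (5.2) and (A.6) give

$$\Gamma_J^{\rm dD}-\Gamma_E^{\rm dD}=\frac12\Big(-\frac{371}{30}-\frac{2m^2}V+\frac{3m^4}{V^2}\Big)\ln f_R ,$$

where $m$ is the scalaron mass in the Einstein frame.

In the large-curvature limit $f\propto R^2$ of the Starobinsky model, $V$ is constant and spheres of every radius are solutions. All of them map to one Einstein-frame sphere, with different constant values of $\sigma$. Using $\sigma$ as the collective coordinate, $\Gamma_E^{\rm dD}$ is independent of the radius, while

$$\Gamma_J^{\rm dD}=-\frac{371}{60}\ln R+\text{const}.$$

In this limit, the $R^2\ln R$ correction of the type considered in Sec. 5.2 of [1] is therefore entirely a frame term. The coefficient agrees with the divergence found in [5, 7], and the mechanism is the one described in [8].

## 6. Conclusions

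We have shown that the on-shell equivalence found on de Sitter space in [1] holds for the complete one-loop effective action of $f(R,K,\phi)$ gravity, on every closed solution satisfying (2.2). In odd dimensions the equality is exact, including the phase. In even dimensions a finite local counterterm converts one formulation into another. In particular, at one loop and on shell, quantizing the auxiliary scalar independently changes nothing non-local.

The results concern closed Euclidean solutions. They do not cover off-shell or Lorentzian backgrounds, and they give no new prediction for inflationary spectra. The density relating the two scalar-tensor frames is explicit for the models of Sec. 5.1. For the fourth-order formulation, we have proved locality in general but evaluated the remainder only on the sphere.

## Appendix A. Explicit calculation of the coefficients

Put $X_{ij}=\partial_iq^a\partial_jq_a$, $X=X^i_i$ and $Y^{ab}=\partial_iq^a\partial^iq^b$. Let $\mathcal R_{abcd}$ be the curvature of $\kappa$. The field equations are

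$$R_{ij}=\tfrac12(X_{ij}+Vg_{ij}),\qquad \nabla^i\partial_iq^a=V^{;a}.$$

With $\chi_i=\nabla^jh_{ij}-\frac12\nabla_ih$, the gravitational Hessian plus $\chi_i\chi^i$ has density

$$\tfrac12(\nabla_kh_{ij})^2-\tfrac14(\nabla h)^2-R_{ikjl}h^{ij}h^{kl}-R_{ij}h^{ik}h^j_k+hR^{ij}h_{ij}+\tfrac12R\big(h_{ij}^2-\tfrac12h^2\big).$$

The scalar action contributes

$$\begin{aligned}&|\nabla\varphi|^2+(V_{;ab}-\mathcal R_{acbd}Y^{cd})\varphi^a\varphi^b-(2h^{ij}-g^{ij}h)\,\partial_iq_a\nabla_j\varphi^a+hV_{;a}\varphi^a\\&\qquad+X_{ij}\big(h^{ik}h^j_k-\tfrac12hh^{ij}\big)-\big(\tfrac14X+\tfrac12V\big)\big(h_{ij}^2-\tfrac12h^2\big).\end{aligned}$$

For $z=-\frac18$, the gauge-fixing term is $|Q^*u|^2=(\chi_i-\varphi_a\partial_iq^a)^2$. It cancels the derivative mixing after an integration by parts. On shell, the terms without derivatives of the fluctuations reduce to

$$-R_{ikjl}h^{ij}h^{kl}+\tfrac12X_{ij}h^{ik}h^j_k+\tfrac14Vh^2+2\varphi_ah^{ij}\nabla_i\partial_jq^a+\mathsf M_{ab}\varphi^a\varphi^b, \tag{A.1}$$

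where $\mathsf M_{ab}=V_{;ab}+Y_{ab}-\mathcal R_{acbd}Y^{cd}$.

Let $S_{ij}$ be the traceless Ricci tensor. On traceless tensors, define $(\mathsf W\bar h)_{ij}=W_{ikjl}\bar h^{kl}$, and let $\mathsf S\bar h$ be the traceless part of $S_{k(i}\bar h^k_{j)}$. The diagonal blocks of $\mathsf P$ are

$$\begin{aligned}\mathsf P_{\bar h}&=-2\mathsf W+4\mathsf S+\tfrac14X, &\mathsf P_h&=-V-\tfrac16R,\\ \mathsf P_\varphi&=\mathsf M-\tfrac16R, &(\mathsf P_{\rm gh})_{ij}&=\tfrac12X_{ij}-\big(\tfrac12V+\tfrac16R\big)g_{ij}.\end{aligned} \tag{A.2}$$

The traces of $\mathsf W$, $\mathsf S$ and $\mathsf W\mathsf S$ vanish, while $\operatorname{tr}\mathsf W^2=\frac34W^2$ and $\operatorname{tr}\mathsf S^2=S_{ij}^2$. There is no $\bar h$–$h$ mixing. The $\bar h$–$\varphi$ and $h$–$\varphi$ blocks contribute $4|\nabla\partial q|^2-|dV|^2$ and $-|dV|^2$ to $\operatorname{tr}\mathsf P^2$, respectively.

Using $R=\frac12X+2V$, we find $\operatorname{Str}1=2+\nu$ and

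$$\operatorname{Str}\mathsf P=\tfrac54X+3V+\tfrac{7-\nu}6R+\operatorname{tr}\mathsf M, \tag{A.3}$$

$$\begin{aligned}\operatorname{Str}\mathsf P^2={}&3W^2+\tfrac72X_{ij}^2-\tfrac{23}{72}X^2+\tfrac79XV-\tfrac{34}9V^2\\&+\operatorname{tr}\big(\mathsf M-\tfrac16R\big)^2+4|\nabla\partial q|^2-2|dV|^2,\end{aligned} \tag{A.4}$$

$$\operatorname{Str}\Omega_{ij}\Omega^{ij}=-4R_{ijkl}^2-\big|\mathcal R_{abcd}\,\partial_iq^c\partial_jq^d\big|^2 . \tag{A.5}$$

For $f(R)$ gravity, take $q=\sqrt3\,\sigma$ and $m^2=V_{qq}$. The field equations imply

$$|\nabla\partial q|^2=\tfrac12\Delta X-m^2X-\tfrac12X^2-\tfrac12XV,\qquad V_q^2=\Delta V-m^2X .$$

Then (5.1) becomes

$$\begin{aligned}b_4={}&\tfrac{71}{60}E_4+\tfrac{203}{160}X^2-\tfrac{57}{40}XV-\tfrac{57}{20}V^2+\tfrac12m^4-\tfrac13Vm^2-\tfrac1{12}Xm^2\\&+\Delta\big(\tfrac{11}{20}X-\tfrac95V-\tfrac16m^2\big).\end{aligned} \tag{A.6}$$

The first line reproduces the on-shell form of the known divergence, Eq. (9) of [6]. The total derivative is invisible in that divergence but contributes to (5.2).

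## Appendix B. Construction of the determinants

Call a classical pseudodifferential operator of integer order *admissible* if its homogeneous symbols are local in the background and satisfy

$$x_k(-p)=(-1)^kx_k(p).$$

A holomorphic family of order $n-as$, with $n$ an integer and $a>0$, is admissible if its homogeneous symbols are local and satisfy $x_{k-as}(-p)=(-1)^kx_{k-as}(p)$.

Differential operators with local coefficients and smoothing operators are admissible. Products, adjoints, asymptotic sums and elliptic inverses preserve admissibility.

We use Seeley's theorem [17] in the following form. Let $L$ be elliptic of positive order $a$, and suppose that the spectra of $L$ and of its leading symbol avoid the closed cut. Then:

- its resolvent is $O(|\lambda|^{-1})$ along the cut on every Sobolev space;
- $L^{-s}$ is a holomorphic family of order $-as$;
- $\operatorname{Tr}L^{-s}$ is regular at $s=0$.

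If $L$ is admissible and $a$ is even, the recursion for the resolvent symbol shows that $L^{-s}$ is admissible.

**Lemma 1** (cf. [14, 15]). *Let $X(s)$ be a finite sum of admissible families, and suppose that $X(0)$ is a differential operator. Then the finite part of $\operatorname{Tr}X(s)$ at $s=0$ is $\simeq0$.*

*Proof.* In a chart, the diagonal of the kernel of each family is $(2\pi)^{-D}\int x(s;p)\,d^Dp$. On $|p|\ge1$, subtract the homogeneous terms with $k\ge-D$. The remainder is integrable near $s=0$, and each subtracted term integrates to

$$(as-k-D)^{-1}\int_{|p|=1}x_{k-as}.$$

Up to the factor $(2\pi)^{-D}$, the finite part is therefore

$$\mathcal C\big(x(0)\big)+\frac1a\,\partial_s\int_{|p|=1}x_{-D-as}\Big|_{s=0}.$$

Here $\mathcal C$ is a linear functional of the full symbol that is independent of $a$ and vanishes on polynomials. The $\mathcal C$-terms thus cancel in the sum over the families. The remaining terms are local, and their integrands are odd in $p$ when $D$ is odd. ∎

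A *regulator* is a finite sum $\mathcal T(s)$ of admissible families with $\mathcal T(0)=1$. For admissible $X$, let $\tau(X)$ be the finite part of $\operatorname{Tr}X\mathcal T(s)$ at $s=0$.

By Lemma 1, $\tau$ is independent of the regulator up to $\simeq$. A block-diagonal regulator gives additivity over diagonal blocks. The first two relations in (4.2) also follow from Lemma 1. The third follows from

$$\partial_t\operatorname{Tr}A^{-s}=-s\operatorname{Tr}(\dot AA^{-1}A^{-s})$$

whenever $A^{-s}$ is a regulator. The next lemma shows that this is so for the fourth-order operator. Its proof uses a block diagonalization of the kind known for Douglis–Nirenberg systems [16].

**Lemma 2.** *Let $B$ and $C$ be admissible of order two, with the matrix in (4.4) elliptic. Suppose that $C$ has a Hermitian leading symbol, that $\operatorname{Im}C\ge0$, and that $A=C-\epsilon B^*B$ is injective. Then $A$ is invertible with compact inverse, $A^{-s}$ is a regulator, and $\operatorname{Tr}A^{-s}$ is regular at $s=0$.*

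*Proof.* As in Sec. 4.3, we may assume that $B$ is onto, absorbing a self-adjoint smoothing correction in $C$. Put

$$\Lambda=(BB^*)^{1/2},\qquad J=B^*\Lambda^{-1},\qquad P=JJ^*,\qquad \mathcal U=\begin{pmatrix}1-P&J\\J^*&0\end{pmatrix}.$$

Since $J^*J=1$, the operator $\mathcal U$ is an admissible unitary involution of order zero. The blocks of $\hat A=\mathcal U(A\oplus\Lambda)\,\mathcal U$ are

$$\begin{aligned}A_{11}&=(1-P)C(1-P)+J\Lambda J^*, &A_{12}&=(1-P)CJ,\\ A_{21}&=J^*C(1-P), &A_{22}&=-\epsilon\Lambda^2+J^*CJ .\end{aligned}$$

The diagonal blocks are elliptic of orders two and four, with Hermitian leading symbols. The off-diagonal blocks have order two.

Let $A_{22}^{-1}$ be a parametrix, and consider

$$X=(A_{12}+A_{11}X-XA_{21}X)A_{22}^{-1},\qquad Y=A_{22}^{-1}(YA_{11}+YA_{12}Y-A_{21}).$$

Starting from zero, each iteration lowers the order of the error by two. Asymptotic summation gives admissible solutions of order $-2$, modulo smoothing operators. After a smoothing modification, their norms are less than one, so that

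$$T=\begin{pmatrix}1&X\\Y&1\end{pmatrix}$$

is invertible. Direct multiplication gives

$$T^{-1}\hat AT=\mathcal D+\Sigma,\qquad \mathcal D=\operatorname{diag}(A_{11}+A_{12}Y,\ A_{22}+A_{21}X),$$

with $\Sigma$ smoothing.

Each block of $\mathcal D$ has finitely many eigenvalues on the cut. We move them off it by a finite-rank change, absorbed in $\Sigma$. Then Seeley's theorem applies to both blocks. In particular, $\mathcal D+\Sigma$ has compact resolvent, and its eigenvectors are smooth. The hypotheses on $A$ exclude eigenvalues at zero and in the lower half-plane, so $A$ is invertible and the cut is free.

Along the cut, the difference of resolvents

$$(\mathcal D+\Sigma-\lambda)^{-1}-(\mathcal D-\lambda)^{-1}=-(\mathcal D+\Sigma-\lambda)^{-1}\,\Sigma\,(\mathcal D-\lambda)^{-1}$$

is $O(|\lambda|^{-2})$ between any two Sobolev spaces. Therefore $(\mathcal D+\Sigma)^{-s}-\mathcal D^{-s}$ is smoothing and holomorphic for $\operatorname{Re}s>-1$, and it vanishes at $s=0$.

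Conjugating back shows that $A^{-s}$ is a sum of admissible families of orders $-2s$ and $-4s$, equal to the identity at $s=0$. Its trace differs from $\operatorname{Tr}\mathcal D^{-s}-\operatorname{Tr}\Lambda^{-s}$ by a holomorphic function, and so it is regular there. For a smooth family of operators, all these choices can be made smoothly, locally in the parameter. ∎
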